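# Degenerate crossing number and genus of almost all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degenerate crossing number of a graph is the least number of crossing points in a plane drawing with simple edges, when any number of edges may cross at one point. It is at least the non-orientable genus, and Mohar conjectured that the two are equal for every simple graph.

We prove this conjecture for almost all graphs. For every large, dense, sufficiently quasirandom graph with $n$ vertices and $m$ edges, both quantities equal $\lceil m/3\rceil-n+2$. In particular, the degenerate crossing number of $K_n$ is $\lceil (n-3)(n-4)/6\rceil$ for all large $n$. We also show that the two quantities differ by $o(n^2)$ for every simple graph, so the conjecture holds asymptotically for all dense graphs. The general case remains open.

## 1. Introduction

Consider plane drawings of a graph $G$ in which every edge is a simple arc, and any number of edges may pass through one point provided they cross there pairwise transversally. The *degenerate crossing number* $\mathrm{cr}_{\deg}(G)$ of Pach and Tóth [12] is the least number of crossing points in such a drawing. A cross-cap at each crossing point turns the drawing into an embedding. Hence $\mathrm{cr}_{\deg}(G)\ge g(G)$, where $g(G)$ is the non-orientable genus (zero for planar graphs).

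**Conjecture 1.1** (Mohar [11]). *Every simple graph $G$ satisfies $\mathrm{cr}_{\deg}(G)=g(G)$.*

Schaefer and Štefankovič [17] proved that $\mathrm{cr}_{\deg}(G)\le 3g(G)$, and that equality holds in the conjecture when $\mathrm{cr}_{\deg}(G)\le3$. Fuladi, Hubard and de Mesmay [6] refuted a stronger conjecture of Mohar on embedded multigraphs. They also used sorting by signed reversals to handle all embedded bipartite graphs outside narrow exceptional families.

For dense non-bipartite graphs much more is known about $g$ than about $\mathrm{cr}_{\deg}$. Ringel [13] determined $g(K_n)$. Archdeacon and Grable [1] and Rödl and Thomas [15] found the asymptotic genus of random graphs, and Jing and Mohar [8] that of all dense graphs. These constructions do not control how often an edge enters a cross-cap. To our knowledge, Conjecture 1.1 was open even asymptotically for complete graphs.

**Our results.** An $n$-vertex graph is *$(\xi,h,p)$-typical* if every set $A$ of at most $h$ vertices has $(1\pm\xi)p^{|A|}n$ common neighbors.

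**Theorem 1.2.** *For every $p\in(0,1]$ there are $\xi>0$, $h$ and $n_0$ such that every $(\xi,h,p)$-typical simple graph $G$ with $n\ge n_0$ vertices and $m$ edges satisfies*
$$\mathrm{cr}_{\deg}(G)=g(G)=\lceil m/3\rceil-n+2 .$$

For fixed $p$, the random graph $G(n,p)$ is typical with probability tending to one. Graphs of minimum degree close to $n$ are typical with $p=1$. This gives the following.

**Corollary 1.3.** *Conjecture 1.1 holds for almost all graphs. For some $c>0$, it holds for all large graphs of minimum degree at least $(1-c)n$. In particular, $\mathrm{cr}_{\deg}(K_n)=\lceil (n-3)(n-4)/6\rceil$ for all large $n$.*

Our second theorem needs no quasirandomness. Let $\nu^*(G)$ be the largest total weight of a non-negative weighting of the triangles of $G$ that puts weight at most one on each edge.

**Theorem 1.4.** *For every $\eta>0$ and all large $n$, every simple graph $G$ with $n$ vertices and $m$ edges satisfies*
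$$\tfrac12(m-\nu^*(G))-n\le g(G)\le \mathrm{cr}_{\deg}(G)\le \tfrac12(m-\nu^*(G))+\eta n^2 .$$

The estimate for $g(G)$ is essentially that of [8]; the new part is the last inequality. For graphs with $\Omega(n^2)$ edges it replaces the factor $3$ of [17] by $1+o(1)$.

We do not settle Conjecture 1.1 in full. Our method chooses the embedding together with the drawing, so it cannot draw a prescribed embedding.

**Techniques and connections to prefix reversals.** As in [6] and [17], a cross-cap reverses a bundle of strands. We grow the drawing in a disk and record the word of vertices that can be reached from its boundary. The basic move reverses a prefix of this word. A counting identity shows that the drawing is optimal as soon as all edges are drawn and the word has length at most five.

To reach such a word, we adapt methods from design theory.

- Hypergraph matchings produce almost all faces, as in [1, 15].
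- Layers of geometrically decreasing size, reminiscent of the vortices of [2], shorten the word using reserved edges.
- An absorber, in the spirit of [14] and of the omni-absorbers of [4], takes in the reserved edges that were not used.

## 2. Preliminaries

### 2.1 Genus bounds and tools

We write $x\ll y$ when $x$ is chosen sufficiently small in terms of $y$.

**Lemma 2.1.** *A simple graph with $m\ge2$ satisfies $g\ge\lceil m/3\rceil-n+2$ and $g\ge\frac12(m-\nu^*)-n$.*

*Proof.* An embedding with $f$ faces, cellular or not, satisfies $g\ge m-n+2-f$. Every face has length at least three, so $f\le 2m/3$. If $f_3$ faces have length three, then $f\le m/2+f_3/4$. Giving each of them weight $1/2$ shows $f_3\le2\nu^*$. ∎

The next argument is the boosting technique of [2].

**Lemma 2.2.** *If $\xi\le p^7/100$, every $(\xi,4,p)$-typical graph has $\nu^*=m/3$.*

*Proof.* Give each triangle weight $1/(p^2n)$, so that each edge has weight $1\pm\xi$. Consider an edge $e$ in a copy of $K_5$. Add $1/3$ to the triangles of the copy that contain $e$ or are disjoint from it, and $-1/6$ to its other triangles. This raises the weight of $e$ by one and changes no other edge.

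Correct each edge by spreading the right multiple of this operation evenly over the at least $p^9n^3/7$ copies of $K_5$ containing it. A triangle lies in at most $n^2/2$ copies, so its weight changes by at most $12\xi/(p^9n)$ and stays non-negative. ∎

Besides the inequalities of Chernoff and Azuma, we use the following results.

* **(T1)** [9] For all $\ell,\eta$ there is $\theta>0$ with the following property. Every multi-hypergraph with edges of size at most $\ell$, maximum degree at most $D$ and codegree at most $\theta D$ has chromatic index at most $(1+\eta)D$.
* **(T2)** [7] For fixed $F$, the maximum number of edge-disjoint copies of $F$ in an $n$-vertex graph is within $o(n^2)$ of its fractional relaxation.
* **(T3)** [5, 16] For fixed $s$, a graph without $K_{s,s}$ has $o(n^2)$ edges, and a graph without $K_{s,s,s}$ has $o(n^3)$ triangles. A graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
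* **(T4)** [3] If $1/n,\xi\ll\eta,p$, then a $(\xi,2,p)$-typical graph has $p|X||Y|\pm\eta n^2$ edges between any two disjoint sets $X,Y$.
* **(T5)** [10] Let $1/N\ll\theta\ll d$, and let $W_1,W_2,W_3$ be pairwise $(\theta,d)$-super-regular sets of sizes $N$ or $N+1$. Then every graph of maximum degree four that has a proper coloring with classes of sizes $|W_i|$ embeds, with class $i$ going to $W_i$. Two of its vertices may be sent into prescribed subsets, of size at least $dN$, of their sets $W_i$.

### 2.2 Ports and moves

A *configuration* is a drawing of a loopless multigraph in a disk, together with a cyclic sequence $\Omega$ of *ports* on the boundary. Each port is labeled by a vertex and joined to it by a *track*. Edges and tracks are simple arcs that avoid the other vertices. Apart from common ends, they meet only at crossing points, where they cross pairwise transversally.

A port is *clean* if its track meets no crossing point. A track can be replaced by parallel copies running through the same crossing points. This replaces its port by consecutive ports with the same label.

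We denote ports by their labels and write $S^{-1}$ for the reverse of a word $S$. Each of the following moves adds one edge, and is performed in a collar added around the disk.

* **Sprout:** $x\to x\,v\,x$, where $v$ is a new vertex. Triple the track of $x$ and end the middle copy at $v$. Give $v$ a clean port.
* **Ear:** $u\,w\,x\to u\,x$. Erase the track of $w$, double those of $u$ and $x$, and join the two inner copies into an edge $ux$.
* **Twist:** $u\,S\,x\to u\,x\,S^{-1}u\,x$. Triple the tracks of $u$ and $x$. Lead the two inner copies and the tracks of $S$ through one new crossing point, which reverses their order. Join the two middle copies into an edge $ux$ running across this bundle through the same point.

An ear or a twist is allowed when $u\neq x$ and the two tracks share no crossing point, for instance when one of them is clean. The new edge is then simple. In all three moves, the two outermost ports acquire no new crossing point.

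We start from a single edge with two clean ports. Consecutive ports then always carry adjacent, hence different, vertices.

**Lemma 2.3.** *If these moves draw a multigraph with $n$ vertices and $m$ edges, then the number of twists is $(m+|\Omega|)/3-n+1$. In particular, this number is an integer and bounds the degenerate crossing number.*

*Proof.* Let $k$ be the number of twists. The identity $m+|\Omega|=3(n-1)+3k$ holds initially, and each move preserves it. At the end we erase the tracks. ∎

### 2.3 Cones

A *walk* is a sequence of consecutive ports, and an *interval* is a subwalk. A *side* is a pair of consecutive ports. The *multiplicity* of a vertex in a walk is the number of ports it labels.

Consider a walk $v\,A\,u_1\cdots u_r\,B$ whose first port is clean, where $v,u_1,\dots,u_r$ are distinct vertices. Twist from $v$ to $u_r$, then make $r-1$ ears from $v$. This draws $vu_1,\dots,vu_r$ and has the effect
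$$v\,A\,u_1\cdots u_r\,B\ \longrightarrow\ v\,u_1\,A^{-1}\,v\,u_r\,B .$$
We call it the *cone* from $v$ over the interval $u_1\cdots u_r$. It is *trivial* if $r=1$, in which case the port $u_1$ is split in two.

Thus a cone deletes the sides and inner ports of the interval, joins each end to a port labeled $v$ by a new side, and keeps all other sides. The multiplicity of $v$ grows by one, and the first port stays clean.

Fix an ordering $v_1<\dots<v_n$ of the vertices. Its *square path* consists of the edges $v_iv_j$ with $1\le|i-j|\le2$. Start with the words $P=v_1$ and $Q=v_2v_1$. For $i=3,\dots,n$, the *turn* of $v_i$ has two parts.

1. Prepend $v_i$ to $P$, apply any cones to $P$, and prepend $v_{i-1}$ to $P$.
2. Prepend $v_i$ to $Q$ and apply any cones to $Q$.

The two words evolve independently of each other.

**Lemma 2.4.** *Every such play is realized by moves that draw the square path and the edges of the cones. At the end, $\Omega$ is the concatenation of $Q$, $P^{-1}$ and a* spine *$v_{n-1}v_{n-3}\cdots v_{n-2}v_n$ of clean ports containing each vertex once. Consecutive pieces share their end ports.*

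*Proof.* The description holds for the initial edge. Suppose it holds for $v_1,\dots,v_{i-1}$. Sprout $v_i$ at the end $v_{i-2}$ of the spine. This extends the spine and prepends $v_i$ to $P$. Make the cones on $P$.

Now twist from $v_i$, along $P$ and $Q^{-1}$, to the other end $v_{i-1}$ of the spine. Afterwards we read $v_iQ$ from one end of the spine and $v_{i-1}P$ from the other. Make the cones on $Q$. ∎

After the last turn we can make a *second pass*. The clean ports $v_{n-2},v_{n-4},\dots$ lie just before the first port of $Q$. They can therefore be prepended one after another, without any move, and each can make further cones. The walk used for this may be $Q$, or its extension through $P^{-1}$ and part of the spine.

### 2.4 Tasks

Many jobs, called *tasks*, will share one walk. A task *reserves* some of the sides it creates. It may *lock* a newly created port lying between two of its reserved sides. Ports that are not locked are *free*.

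A task makes only two kinds of cones:

- cones over intervals of its own sides whose inner ports it has locked;
- trivial cones at free ports, after which it locks at most one of the two copies.

Hence no task destroys a side or a locked port of another. A free end of a reserved side stays free until its owner locks it. Every vertex that has a port has a free one.

Suppose a task has reserved an interval $u_1\cdots u_r$, and $v$ cones over $u_1\cdots u_j$. Depending on the direction of the interval, the walk $vAu_1\cdots u_rB$ or $vAu_r\cdots u_1B$ becomes, respectively,
$$v\,u_1A^{-1}\,[v\,u_j\cdots u_r]\,B\qquad\text{or}\qquad [v\,u_j\cdots u_r]\,A^{-1}v\,u_1B. \tag{1}$$
The task now reserves the bracketed interval instead, with its inner ports locked. We say that $v$ *advances from $u_1$ to $u_j$*. Only the inside of the bracket depends on $j$.

## 3. Dense graphs

A *$t$-module* is a copy of $K_{t,t,t}$ whose classes satisfy $X<Y<Z$ in the ordering. Theorem 1.4 follows from two lemmas.

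**Lemma 3.1.** *For all $t,\eta$ and large $n$, every graph $H$ on $v_1,\dots,v_n$ contains edge-disjoint $t$-modules covering at least $3\nu^*(H)-\eta n^2$ edges.*

**Lemma 3.2.** *For every $\eta>0$ there is $t$ such that the following holds for large $n$. Consider edge-disjoint $t$-modules in a multigraph, with each vertex in at most $n/t$ of them. They can be drawn by tasks on $P$ whose total effect raises each multiplicity by at most $\eta n$.*

*Proof of Theorem 1.4.* By Lemma 2.1, only the last inequality remains. Order the vertices arbitrarily and set aside the edges of the square path. Take $t$ from Lemma 3.2. Lemma 3.1 gives modules covering $a\ge3\nu^*(G)-\eta n^2-6n$ edges.

While more than $\eta n^2$ edges remain, they contain a $K_{4t,4t}$. This contains a $K_{t,2t}$ whose small class precedes its large class. Remove that $K_{t,2t}$ and complete it to a module with $t^2$ dummy edges. Every vertex of every module meets at least $t$ real edges in it, so Lemma 3.2 applies. Draw the remaining edges by trivial cones on $P$.

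We have drawn at most $a+\frac32(m-a)+2n$ edges, and $|\Omega|\le3\eta n^2+O(n)$. By Lemma 2.3, the number of twists is at most
$$m/2-a/6+\eta n^2+O(n)\le\tfrac12(m-\nu^*(G))+2\eta n^2 .$$
Delete the dummy edges and rescale $\eta$. ∎

### 3.1 Finding modules

*Proof of Lemma 3.1.* Let $1/q,\theta\ll\eta$, $s=tq$ and $F=K_{s,s,s}$. By linear programming duality there is a weighting $w\ge0$ of the edges that gives every copy of $F$ weight at least one, and whose total is the fractional packing number $\nu_F^*$. Let $w'$ be $s^2w$ rounded up to a multiple of $\theta$.

Fix multiples $a,b,c$ of $\theta$ with $a+b+c<1$. Take three copies of the vertex set, and join their three pairs by the edges of $w'$-weight $a$, $b$ and $c$ respectively. A $K_{s,s,s}$ in this graph would be a copy of $F$ in $H$ of $w$-weight less than one. So by (T3), some $o(n^2)$ edges meet all its triangles.

Add one to $w'$ on these edges, for each of the finitely many triples $(a,b,c)$. Now every triangle of $H$ has weight at least one, so
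$$\nu^*(H)\le s^2\nu_F^*+\theta n^2+o(n^2).$$
By (T2), edge-disjoint copies of $F$ cover at least $3\nu^*(H)-4\theta n^2$ edges.

Cut each class of each copy into $q$ consecutive blocks of size $t$. The block triples $(i,j,i+j\bmod q)$ decompose the copy. Two classes have at most $2q$ interleaving pairs of blocks, so all but $6q$ of these $q^2$ triples are modules. ∎

### 3.2 Drawing modules

*Proof of Lemma 3.2.* We prove the bound $13\eta n$ for small $\eta$, which suffices. Let $\ell=\lceil1/\eta\rceil$.

For large $b$, the graph $K_{b,b}$ decomposes into at most $\eta b$ graphs of girth greater than $\ell$. Indeed, while at least $\eta^2b^2/8$ edges remain, keep each with probability $b^{1/\ell-1}$. The expected number of cycles of length at most $\ell$ is $O(b)$. So we can remove a subgraph of girth greater than $\ell$ with $\Omega(b^{1+1/\ell})$ edges, and this happens $o(b)$ times. What is left is $(\eta b/2)$-degenerate, hence a union of at most $\eta b/2$ forests.

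Let $q$ be a prime much larger than $b$, and let $t=bq$. In a module, identify $X$ with $\{1,\dots,b\}\times\mathbb Z_q$ and $Y$ with $\{b+1,\dots,2b\}\times\mathbb Z_q$. The sets $\{(i,\lambda+i\mu):1\le i\le 2b\}$, for $\lambda,\mu\in\mathbb Z_q$, decompose the $X$–$Y$ edges into copies of $K_{b,b}$. Any two vertices share at most one copy. Decompose each copy as above into *pieces* of large girth. Each vertex lies in at most $\eta t$ pieces.

*The edges between $X$ and $Y$.* Each piece $\Gamma$ is a task. In its turn, $y\in Y$ draws its $\Gamma$-edges by consecutive trivial cones. The task reserves all new sides, and locks the ports of $y$ created between two of them. If $x\in X$ already has a $\Gamma$-edge, the cone is made at a free port of $x$ that ends a side reserved by $\Gamma$. The copy lying between the two reserved sides is then locked.

A vertex of degree $d$ in $\Gamma$ thus gets $d-1$ locked ports, each between sides that belong to different edges of $\Gamma$. The reserved sides form *trails*, that is, maximal intervals whose inner ports are locked. The trails are non-backtracking walks in $\Gamma$, and they visit this vertex $d+1$ times in total.

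*The edges at $Z$.* After the last turn of $Y$, drop every $\ell$-th side of each trail, starting from a uniformly random offset, and discard isolated ports. By the girth condition, each remaining interval has at most $\ell$ ports, with distinct labels. Each locked port is an inner port of such an interval with probability $1-2/\ell$.

The label sets of these intervals form a multi-hypergraph on $X\cup Y$ of maximum degree at most $(1+\eta)t$ and codegree at most $2b$. By (T1), it has a proper edge coloring with $\lfloor(1+3\eta)t\rfloor$ colors. Choose a uniformly random injection from $Z$ into the colors. In its turn, $z\in Z$ cones over all intervals of its color, and draws its other edges of the module by trivial cones.

*Multiplicities.* Call an edge $uz$ *good* if it is drawn to an inner port of an interval, and *bad* otherwise. The vertex $u$ has at least $(1-\eta)t$ locked ports, and intervals containing $u$ have distinct colors. Hence, whatever happened earlier, $uz$ is good with probability at least
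$$(1-2\eta)(1-\eta)/(1+3\eta)\ge1-6\eta .$$

A vertex $u\in X\cup Y$ gains $t$ ports from the $X$–$Y$ edges. Among its $t$ edges to $Z$, each good one removes a port and each bad one adds at most one. Its net gain is therefore at most twice its number of bad edges. A vertex $z\in Z$ gains one port per cone, and every cone has a bad edge.

So a module raises the multiplicity of each of its vertices by at most $2t$, and by at most $12\eta t$ in conditional expectation. By Azuma's inequality and a union bound, with positive probability no vertex gains more than $13\eta n$ in total. ∎

## 4. Typical graphs

We state three lemmas, deduce Theorem 1.2, and then prove the lemmas. The first draws a whole graph while keeping $P$ short.

**Lemma 4.1.** *Let $\sigma,c>0$ be small and $n$ large. Let $H_0$ and $R_0$ be graphs, edge-disjoint from each other and from the square path. Assume that:*

- *$\nu^*(H_0)=|E(H_0)|/3$;*
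- *$R_0$ has maximum degree at most $2\sigma n$;*
- *$R_0$ has at least $cn^2$ edges between any two disjoint sets of size at least $\sigma^2n/4$.*

*Then $H_0\cup R_0$ can be drawn on $P$ so that all final multiplicities in $P$ are at most $10\sigma n$.*

The second lemma shortens a walk during the second pass.

**Lemma 4.2.** *Let $0<\gamma\le1$ and $\varepsilon=\gamma^2/10^4$. Let $W$ be a walk whose last port is labeled $z$. Let $S_1,\dots,S_K$, with $K\ge4$, be disjoint sets avoiding $z$ that are about to be prepended in this order. Assume that their sizes satisfy $\frac34s_i\le s_{i+1}\le s_i$ and $s_K\ge1/\varepsilon$. Let $H$ be a graph of undrawn edges such that:*

*(a) for $i\le2$, any set of at most three vertices has at least $\gamma s_i$ common $H$-neighbors in $S_i$;*

*(b) for $i\ge3$, the same holds for any set of at most five vertices of $S_{i-2}\cup S_{i-1}\cup\{z\}$.*

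*Suppose that $W$ has at most $\varepsilon s_1^2$ sides and multiplicities at most $\varepsilon s_1$. Then cones using edges of $H$ turn $W$ into a walk with at most $s_K^2$ ports and multiplicities at most $s_K$. All its ports but the last are labeled in $S_{K-1}\cup S_K$.*

*The edges used form a graph of maximum degree at most $2\sum s_i$. Each has an end in $S_1\cup S_2$, or both ends in $\bigcup S_i\cup\{z\}$.*

The third lemma makes three edges optional. Let $e_1,e_2,e_3$ be disjoint edges, and let $w_1<\dots<w_5$ be five further vertices. Put
$$f_1=w_1w_3,\qquad f_2=w_1w_4,\qquad f_3=w_2w_4 .$$
Assume that for each $j$, neither of $e_j,f_j$ lies entirely before the other. The *switch* for $e_1,e_2,e_3$ consists of the complete graph on $w_1,\dots,w_5$ and, for each $j$, the four edges joining an end of $e_j$ to an end of $f_j$.

**Lemma 4.3.** *A switch can be drawn on $Q$ in two ways: alone (off), or together with $e_1,e_2,e_3$ (on). The choice affects $Q$ only inside intervals reserved for the switch, and does not affect the final walk. Each multiplicity grows by at most three.*

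*Proof of Theorem 1.2.* By Lemmas 2.1 and 2.3, it suffices to draw $G$ with $|\Omega|\le5$. Choose
$$1/n\ll\xi\ll\sigma\ll\delta,1/h\ll\rho\ll\alpha\ll p,$$
and set
$$\gamma_0=p^{12}/10,\qquad\gamma=\rho^3\gamma_0/2,\qquad\varepsilon=\gamma^2/10^4,\qquad M=\lceil4/\varepsilon^2\rceil+5 .$$

Put each edge of $G$ in $R_0$ independently with probability $\sigma$. With high probability, $R_0$ is $(2\xi,2,\sigma p)$-typical. By (T4), it then satisfies the hypotheses of Lemma 4.1 with $c=p\sigma^5/20$. The graph $G_1=G-R_0$ is $(\sqrt\sigma,h,p)$-typical.

**Step 1: the ordering.** We construct an ordering whose square path lies in $G_1$. The sequence $v_{n-2},v_{n-4},\dots$ will run through
$$T_1,\dots,T_J,\quad S_1,\dots,S_K,\quad c_1,\dots,c_M,\quad z,$$
where the $T_i$ and $S_i$ are sets and the other terms are vertices.

The sets $T_1$ and $S_1$ have sizes $\lceil\alpha n\rceil$ and $\lceil\rho n\rceil$. In each of the two families, each size is $3/4$ of the previous one, rounded up. We stop at the first $J$ with $|T_J|\le\delta n$, and at the last $K$ with $s_K=|S_K|\ge1/\varepsilon$. Thus $s_K\le2/\varepsilon$. Let $D=\{v_{j+1}:v_j\in T_1\}$. We require the following in $G_1$.

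1. Any at most ten vertices have at least $\gamma_0|X|$ common neighbors in $X$, for each $X\in\{D,T_1,\dots,T_J,S_1,S_2\}$.
2. For $i\ge3$, any at most five vertices of $S_{i-2}\cup S_{i-1}\cup\{z\}$ have at least $\gamma_0s_i$ common neighbors in $S_i$.
3. The vertices $c_1,\dots,c_M,z$ form a clique, and each $c_j$ is adjacent to all of $S_{K-1}\cup S_K$.

Fix $z$. A random choice gives a set $U$ such that every set $A$ of at most $h$ vertices has at least $p^{|A|}n/3$ common neighbors both inside and outside $U$. Choose $v_n,v_{n-1},\dots$, down to the end of $S_K$, as follows. Each is uniform among the unused vertices outside $U\cup\{z\}$ that are adjacent to the previous two choices. At most $11\alpha n$ vertices are chosen.

Given the past, each choice is a common neighbor of any fixed ten vertices with probability at least $2\gamma_0$. So one instance of (1) or (2), concerning a set $X$, fails with probability at most $e^{-\gamma_0|X|/4}$. The total failure probability is at most
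$$o(1)+\sum_i(4s_i)^5e^{-\gamma_0s_i/4}<1 .$$

Choose the next $2M+1$ vertices greedily in $U\setminus\{z\}$. They form a clique, and are adjacent to $z$, to all of $S_{K-1}\cup S_K$, and to the last two vertices chosen. Place $z$ next. This gives (3).

Let $B$ be the set of remaining vertices, and split it at random into three nearly equal parts. By (T4) and typicality, (T5) applies with $d=p^2/2$. It gives a square path spanning $B$, whose first two vertices we restrict so that it continues the path already built. This completes the ordering.

Call the vertices of $\bigcup S_i\cup\{c_1,\dots,c_M,z\}$ *hubs*. There are at most $5\rho n$ of them. They come after $B$ and before $D$.

**Step 2: the reservoir and its absorber.** We select a graph $R$ among the edges of $G_1$ outside the square path. It contains all such edges joining two hubs. It also contains each other such edge with an end in $S_1\cup S_2$, independently with probability $\rho$. With high probability, $R$ has maximum degree at most $8\rho n$ and satisfies (a) and (b) of Lemma 4.2 for $S_1,\dots,S_K$ and $\gamma$. It has at most $40\rho^2n^2$ edges.

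List its edges as $r_1,r_2,\dots$, and form a sequence
$$r_1,a_1,a_1',r_2,a_2,a_2',\dots \tag{2}$$
by inserting *auxiliary edges* $a_j,a_j'$ between $B$ and $D$. Each auxiliary edge is disjoint from the three terms before it and the three terms after it.

Consider each triple of terms that lies within four consecutive positions and contains at most one edge of $R$. Choose a switch for it with $w_1,w_2\in B\setminus\{v_1\}$ and $w_3,w_4,w_5\in D$. The order condition holds, because every term of (2) has an end after $B$ and an end before $D$.

We choose the auxiliary edges and the switches greedily in $G_1$, edge-disjoint from each other, from $R$ and from the square path. There are at most $9|E(R)|$ triples, so we make at most $2000\rho^2n^2$ choices of a vertex. We choose no vertex more than $\rho n$ times, which excludes $O(\rho n)$ vertices.

Each term lies in at most nine triples. So each vertex lies in at most $82\rho n$ switches, and is incident with at most $700\rho n$ edges of the square path, of (2) or of the switches. Each new vertex must be joined to at most ten given vertices by unused edges. By (1) for $D$, and by typicality for $B$, there are at least $\gamma_0\alpha n-O(\rho n)>0$ candidates.

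**Step 3: the walk $Q$.** Draw all switches on $Q$ in the off state. All multiplicities in $Q$ are then at most $250\rho n$.

Begin the second pass by applying Lemma 4.2 to $Q$ and $T_1,\dots,T_J$, with $\gamma_0/2$ in place of $\gamma$ and $v_1$ in place of $z$. For $H$, take the edges of $G_1$ outside the square path, the sequence (2) and the switches. Condition (a) follows from (1), since $\rho\ll\alpha$. Condition (b) also follows from (1), since no term of (2) and no edge of a switch has both ends in $\bigcup T_i\cup\{v_1\}$. The bounds on the walk hold because $\rho\ll\alpha$.

Afterwards, all multiplicities in $Q$ are at most $\delta n$.

**Step 4: the walk $P$.** Step 3 does not depend on what is played on $P$, so we may decide this now. Let $H_0$ consist of the edges of $G_1$ that are not in the square path, not in (2), and not drawn in Step 3. It arises from $G_1$ by deleting a graph of maximum degree at most $11\alpha n$, so Lemma 2.2 applies to it.

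By Lemma 4.1, we draw $H_0\cup R_0$ on $P$ with multiplicities at most $10\sigma n$. Only the terms of (2) remain undrawn.

**Step 5: closing the word.** Continue the second pass with the walk that starts at the last vertex prepended, runs through $Q$ and $P^{-1}$, and follows the spine up to $z$. Its multiplicities are at most $2\delta n$, so it has at most $2\delta n^2$ sides. Apply Lemma 4.2 with $S_1,\dots,S_K$ and $H=R$. We obtain
$$\Omega=z\,c_M\cdots c_1\,x_1\cdots x_r,\qquad 2\le r\le M-5,$$
where the $c_j$ are clean and the $x_j$ are labeled in $S_{K-1}\cup S_K$.

Make an ear from $c_1$ to $x_2$. For $j=2,\dots,r-1$, make ears from $c_j$ to $x_j$ and then to $x_{j+1}$. Finally, make ears from $c_r$ to $x_r,z,c_M,c_{M-1},\dots$. Stop when $|\Omega|\le5$ and $|\Omega|\equiv-m\pmod3$, so that $|\Omega|\in\{3,4,5\}$.

These edges are distinct and lie outside the square path, so by (3) they belong to $R$. By the last assertion of Lemma 4.2, they had not been drawn.

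**Step 6: absorption.** The undrawn edges are the auxiliary edges and some edges of $R$. By Lemma 2.3 and the choice of $|\Omega|$, their number is divisible by three. List them in the order of (2) and cut the list into consecutive triples. Each triple contains at most one edge of $R$ and lies within four consecutive positions of (2), so it has a switch.

Turn these switches on and repeat the whole play. By Lemma 4.3, all other cones and ears can be made as before. We have now drawn exactly $G$, with the same final $\Omega$. The number of twists is
$$(m+|\Omega|)/3-n+1=\lceil m/3\rceil-n+2 . \qquad ∎$$

### 4.1 Drawing the leftover edges

*Proof of Lemma 4.1.* Take $t$ from Lemma 3.2 with $\eta=\sigma$, and let $\zeta\ll\sigma,c$. By Lemma 3.1, modules cover all of $H_0$ except a set $E$ of at most $\zeta n^2$ edges. Drawing them raises each multiplicity by at most $\sigma n$.

Call a vertex *heavy* if it meets more than $\sigma n$ edges of $E$, and *light* otherwise. At most $\sigma n$ vertices are heavy. Let $k=\lceil1/\sigma\rceil$.

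Suppose a heavy vertex $u$ is joined by uncovered edges of $E$ to at least $\sigma n$ light vertices, all before $u$ or all after $u$. Split these into $k$ consecutive parts of size at least $\sigma^2n/2$. We will never use more than $|E|<cn^2$ edges of $R_0$, so any two disjoint sets of size at least $\sigma^2n/4$ are joined by an unused edge of $R_0$. By induction, at least half of each part can be reached from the first part by an increasing path of unused $R_0$-edges with one vertex in each part so far.

We thus find a path $x_1<\dots<x_k$, which forms a *fan* with the edges $ux_j$. Remove fans as long as possible. Each fan is drawn by one task.

* If $u$ comes first, $x_1$ makes a trivial cone at $u$ and reserves one new side. Each later $x_j$ advances from $x_{j-1}$ to $u$.
* If $u$ comes last, $x_2$ makes a trivial cone at $x_1$ and reserves one new side. Each later $x_j$ advances from $x_{j-1}$ to $x_{j-1}$. Then $u$ cones over the reserved interval.

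A fan adds one port for $u$ and at most two for each $x_j$. Every vertex lies in at most $\sigma n$ fans. The remaining edges of $E\cup R_0$ form a graph of maximum degree at most $5\sigma n$, and we draw them by trivial cones. Counting the prepended ports, every multiplicity is at most $8\sigma n+2$. ∎

### 4.2 Shortening a walk

*Proof of Lemma 4.2.* We proceed in rounds. In round $i$, we cut the walk into $N_i$ intervals, each with between two and five ports carrying distinct labels. Consecutive intervals share a port. The first port of each interval is called a *junction*.

We assign to each interval an *apex* in $S_i$, joined to all its labels by unused edges of $H$. Then we prepend the vertices of $S_i$ one by one, and each cones over its intervals.

After the round, the only old ports are the junctions and the last port. Each junction lies between two new ports. Their labels are the apices of the two intervals that met there, where the first vertex of $S_i$ stands in for the apex preceding the first interval. These two labels differ, since no edge is drawn twice. We will also ensure that different junctions get different pairs of labels.

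Cutting at all new ports therefore gives $N_i$ *triples* $y\,u\,y'$ with distinct labels, and $s_i$ single sides, one of which ends at the last port.

*The intervals.* In round 1, the intervals are the single sides of $W$. In round 2, they are the triples and single sides just described. From then on, after round $i\ge2$, all junctions are labeled in $S_{i-1}$ and all new ports in $S_i$.

For round $i+1$, we additionally merge consecutive triples in pairs, as far as possible, into intervals $y\,u\,y'\,u'\,y''$. Here $y\neq y''$ by the condition on pairs. Also $u\ne u'$: there are no trivial cones, so no edge occurs twice as a side of the walk. Thus the five labels are distinct. We have
$$N_1\le\varepsilon s_1^2,\qquad N_2=N_1+s_1,\qquad N_{i+1}\le N_i/2+2s_i\quad(i\ge2).$$
Since $s_i\le\frac43s_{i+1}$, induction gives $N_i\le2\varepsilon s_i^2+8s_i\le10\varepsilon s_i^2$.

*The apices.* Put $\lambda_i=\varepsilon s_i/\gamma\ge1$. We choose apices in order along the walk, and never choose a vertex that already has $20\lambda_i$ intervals or more. This excludes at most $\gamma s_i/2$ vertices. Each apex then has at most $21\lambda_i$ intervals and labels at most $22\lambda_i$ new ports. Consequently, all multiplicities at the start of round $i$ are at most $40\lambda_i$.

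Let $u$ be a label of the current interval. An edge from $u$ to $S_i$ can have been used in two ways.

- It was used for another interval containing $u$ in this round. This accounts for at most $80\lambda_i$ edges.
- It was used with $u$ as an apex, in round $i-2$, $i-1$ or $i$. This accounts for at most $5\cdot21\cdot\frac{16}9\lambda_i\le187\lambda_i$ edges.

The condition on pairs excludes at most $43\lambda_i$ further vertices. Altogether, used edges and pairs exclude at most $1400\lambda_i<\gamma s_i/2$ vertices. By (a) and (b), an apex is available.

The final walk has $2N_K+s_K+1\le s_K^2$ ports, and multiplicities at most $22\lambda_{K-1}\le s_K$. A vertex receives at most $\sum s_i$ edges as a label and at most $105\lambda_1\le s_1$ as an apex. The assertion on the ends of the edges follows from the labels present in each round. ∎

### 4.3 Switches

*Proof of Lemma 4.3.* We use one task for each of the three quadrilaterals with diagonals $e_j,f_j$, and one task for the five vertices $w_i$.

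*Quadrilaterals.* Let $y_1<y_2<y_3<y_4$ be the ends of $e_j$ and $f_j$. By the order condition, each diagonal joins $\{y_1,y_2\}$ to $\{y_3,y_4\}$. Write $\{y_1,y_2\}=\{u,u'\}$ so that the diagonals are $uy_4$ and $u'y_3$.

First $y_2$ makes a trivial cone at $y_1$ and reserves a side $u\,u'$. Then $y_3$ advances either from $u$ to $u$, or from $u$ to $u'$. The reserved interval becomes $y_3\,u\,u'$ or $y_3\,u'$, and $y_4$ cones over it.

Both options draw the four boundary edges. The first also draws $uy_4$, and the second $u'y_3$. By (1), they differ only inside the reserved interval. We draw $f_j$ when the switch is off, and $e_j$ when it is on.

*The five vertices.* First $w_2$ makes a trivial cone at $w_1$ and reserves a side. Then $w_3$ advances from $w_2$ to $w_2$, reserving $w_3w_2w_1$.

When the switch is off, $w_4$ advances from $w_3$ to $w_3$. Then $w_5$ cones over $w_4w_3w_2w_1$. This draws the complete graph on the $w_i$ except $f_1,f_2,f_3$.

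When the switch is on, we twist along the reserved interval immediately after the cone of $w_3$:
$$w_3w_2w_1\ \longrightarrow\ w_3w_1w_2w_3w_1 .$$
This twist is allowed. In the second case of (1), the port $w_3$ is clean. In the first case, its track meets only the crossing point just created, and the track of $w_1$ avoids that point.

The task reserves the new interval. Next $w_4$ advances from the end $w_3$ to $w_2$, which leaves $w_4w_2w_3w_1$ reserved, and $w_5$ cones over this interval. All ten edges on the $w_i$ are now drawn. By (1), the two versions again differ only inside the reserved interval.

In both states, each task ends by deleting all inner ports of its interval, and has a net effect of one port for each of its vertices. Every vertex takes part in at most three of the four tasks. ∎
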